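\documentclass[aps,prd,12pt,notitlepage,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{The $\rho\gamma^*\to\pi(\rho)$ helicity-flip form factors in the asymptotic limit of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the large-$Q^2$ limits of the $\rho\pi$ transition form factor and the $\rho$ meson magnetic form factor, for which collinear factorization gives end-point divergent integrals. We sum the double logarithms from soft gluons and soft quarks to all orders and find that they cancel the factor $\alpha_s$ of the hard gluon exchange. For $\rho\gamma^*\to\pi$ we obtain
$Q^4F_{\rho\pi}\to\frac{8\pi^2}{3}f_\pi[2f_\rho^T(Q)m_0(Q)+3f_\rho M_\rho]$,
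where $m_0$ is the chiral mass of the pion. For $\rho\gamma^*\to\rho$ we obtain
$Q^4G_M\to24\pi^2M_\rho^2[f_\rho^2+2f_\rho^T(Q)^2]$,
so that $G_M/G_Q$ behaves as $-3\pi/(2\alpha_s)$ and does not tend to the Brodsky--Hiller value $-2$. The relative corrections are at most of order $\sqrt{\alpha_s(Q)}$. The derivation assumes the usual soft-collinear separation and power counting. It uses no transverse-momentum model and no threshold parameter.
\end{abstract}

\maketitle

\section{Introduction}

Meson form factors at large momentum transfer are among the oldest applications of perturbative QCD. For helicity-conserving transitions both the power of $Q^2$ and its coefficient are known, the standard example being $Q^2F_\pi\to8\pi\alpha_sf_\pi^2$ \cite{ERBL,CZ}. For $\rho\gamma^*\to\pi$ and $\rho_T\gamma^*\to\rho_L$ the helicity changes by one unit. The power is again known, but the convolution that should give its coefficient diverges at the end points \cite{CZ,BC}. These form factors have therefore been estimated with three-point sum rules \cite{SR} and light-cone sum rules \cite{LCSR}, where they depend on a duality threshold. For the $\rho$ meson, asymptotic ratios of the form factors have also been proposed from the dominance of a single light-front amplitude \cite{BH}.

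The PQCD approach \cite{LS} regulates the end points with parton transverse momenta, a Sudakov factor and, in its later versions, a parametrized threshold factor. Zhang, Cheng, Hua and Xiao \cite{ZCHX} applied it to both transitions and found numerically that $F_{\rho\pi}$ is dominated by the product $\phi_\rho^T\phi_\pi^P$ of chiral-odd distribution amplitudes (DAs). Next-to-leading-order corrections have since been added \cite{NLO}. Helicity-flip amplitudes, however, also contain double logarithms from a soft spectator quark \cite{BCL}, of a kind first summed in QED \cite{GGLF}. Bell et al.\ have summed these together with the Sudakov logarithms for the non-relativistic $B_c\to\eta_c$ transition \cite{Bell1}, and have derived them from the end-point limit of evolution equations \cite{Bell2}. The extension to mesons with nonperturbative wave functions was left open in Ref.~\cite{Bell2}.

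Here we carry out the summation for transitions between two light mesons and obtain the missing asymptotic coefficients. They are of order $\alpha_s^0$, larger by a factor $\ln Q^2$ than a one-gluon-exchange term with a fixed end-point regulator. Three of the ideas that we use are known. Sudakov suppression of the end-point region goes back to Refs.~\cite{ERBL,CZ,LS}. The use of end-point evolution equations with cutoffs follows Ref.~\cite{Bell2}. That a Sudakov factor can turn a divergent term of order $\alpha_s$ into a finite term of lower order is familiar in jet physics \cite{LT}. To our knowledge the kernel (\ref{eq:K}) and the limits (\ref{eq:main}), (\ref{eq:rhopi}) and (\ref{eq:GM}) are new. We work at the level of rigor of perturbative factorization, with the assumptions listed as (a)--(c) in Sec.~III.

Section II gives the kinematics and the end-point form of the wave functions. In Sec.~III we sum the double logarithms, obtain $F_{\rho\pi}$ and check the result. Section IV treats the $\rho$ meson electromagnetic form factors, and Sec.~V is a summary.

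\section{Kinematics and input wave functions}

We consider $u\bar d$ mesons with massless quarks, keep $m_0=m_\pi^2/(m_u+m_d)$ fixed, and neglect the $\rho$ width. In the Breit frame the meson momenta $P_{1,2}$ are equal, up to mass corrections, to
\begin{equation}
p_1=\frac{Q}{\sqrt2}(1,0,{\bf 0}_T),\qquad p_2=\frac{Q}{\sqrt2}(0,1,{\bf 0}_T).
\end{equation}
For any momentum $k=xp_1+yp_2+k_T$ we write $u=\ln(1/|x|)$ and $v=\ln(1/|y|)$. The spectator antiquark carries $xp_1$ in the initial meson and $yp_2$ in the final one. We also use
\begin{equation}
a=\frac{\alpha_sC_F}{2\pi},\qquad C_F=\frac43,\qquad N_c=3,\qquad \beta_0=11-\frac23n_f .
\end{equation}
The coupling is taken at the scale $Q$ unless another is shown.

The two-parton wave function of the initial meson is defined by
\begin{equation}
\langle0|\bar\psi_{d\beta}(z)\psi_{u\alpha}(0)|M_1\rangle=\int_0^1dx\,e^{-ixp_1\cdot z}\,[\Phi_1(x)]_{\alpha\beta},
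\end{equation}
with $z$ along $p_2$ and a gauge link understood. We use the DAs of Refs.~\cite{BF,BBKT}, normalized to unit integral. They are $\phi_\pi,\phi_\parallel,\phi_\perp$ at twist 2 and $\phi_P,g_\perp^{(v)},h_\parallel^{(t)}$ at twist 3. Up to normalization these are the $\phi_\pi^A,\phi_\rho,\phi_\rho^T$ and $\phi_\pi^P,\phi_\rho^v,\phi_\rho^t$ of Ref.~\cite{ZCHX}.

A term of $\Phi_1$ vanishes like $x$ if it contains the large light-cone component of the antiquark field, and tends to a constant if it contains the small one \cite{BF,BBKT}. At twist 3 only one field is small. The constant term therefore has a large quark field and is annihilated by $\slashed p_1$ from the left, which fixes the contribution of the other two-parton twist-3 DAs. The leading end-point terms of twist 2 and twist 3 are then
\begin{equation}
\Phi_1(x)\to\frac14\chi_1\slashed p_1\Bigl[xA_1-\frac{2B_1}{Q^2}\slashed p_2\Bigr],\qquad
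\bar\Phi_2(y)\to\frac14\Bigl[yA_2-\frac{2B_2}{Q^2}\slashed p_1\Bigr]\slashed p_2\bar\chi_2 ,
\label{eq:Phi}
\end{equation}
for the initial and final meson, where $\bar\chi=\gamma^0\chi^\dagger\gamma^0$ and
\begin{equation}
\begin{array}{llll}
\pi:\quad&\chi=i\gamma_5,\quad&A_\pi=f_\pi\phi_\pi'(0),\quad&B_\pi=f_\pi m_0\,\phi_P(0),\\[2pt]
\rho_T:&\chi=-\slashed\epsilon_T,&A_T=f_\rho^T\phi_\perp'(0),&B_T=f_\rho M_\rho\,g_\perp^{(v)}(0),\\[2pt]
\rho_L:&\chi=1,&A_L=f_\rho\phi_\parallel'(0),&B_L=f_\rho^TM_\rho\,h_\parallel^{(t)}(0).
\end{array}
\label{eq:AB}
\end{equation}
In our convention $f_\pi=0.13$ GeV. Apart from three-parton terms, the equations of motion give $\phi_P=1$, $g_\perp^{(v)}(0)=\frac12\int dx\,\phi_\parallel/x$ and $h_\parallel^{(t)}(0)=\int dx\,\phi_\perp/x$.

We need the following one-loop scale dependence \cite{ERBL,BF,BBKT}. The constants $f_\pi$ and $f_\rho$ do not run, while
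\begin{equation}
f_\rho^T(\mu)\propto\alpha_s(\mu)^{C_F/\beta_0},\qquad m_0(\mu)\propto\alpha_s(\mu)^{-3C_F/\beta_0}.
\label{eq:run}
\end{equation}
The Gegenbauer moments of the twist-2 DAs fall at least as fast as $\alpha_s^{40/(9\beta_0)}$, and the three-parton couplings at least as fast as $\alpha_s^{55/(9\beta_0)}$. Both exponents exceed $1/2$ for $4\le n_f\le6$, which we assume. Throughout, $A_i(\mu)$ and $B_i(\mu)$ are evaluated with this one-loop evolution. For the asymptotic shape $6x(1-x)$ they are
\begin{equation}
A_\pi=6f_\pi,\quad A_T=6f_\rho^T,\quad A_L=6f_\rho,\qquad
B_\pi=f_\pi m_0,\quad B_T=\tfrac32f_\rho M_\rho,\quad B_L=3f_\rho^TM_\rho .
\label{eq:asy}
\end{equation}

\section{The $\rho\pi$ transition form factor $Q^4F_{\rho\pi}(Q^2)$}

The form factor is normalized as in Ref.~\cite{ZCHX},
\begin{equation}
\langle\pi(P_2)|J^\mu|\rho(P_1,\epsilon)\rangle=F_{\rho\pi}(Q^2)\,\varepsilon^{\mu\nu\rho\sigma}\epsilon_\nu P_{1\rho}P_{2\sigma}.
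\end{equation}
By $G$ parity only the isoscalar current contributes, so this matrix element is $e_u+e_d=1/3$ times that of $\bar\psi_u\gamma^\mu\psi_u$. We keep the two mesons general, since the same calculation is needed in Sec.~IV. For a transverse index $\mu$ we define $\cF$ by
\begin{equation}
\cM^\mu=\langle M_2|\bar\psi_u\gamma^\mu\psi_u|M_1\rangle=\frac{8\pi^2}{N_cQ^4}\,t^\mu\,\cF(Q),\qquad
t^\mu=-\frac14\Tr[\slashed p_2\bar\chi_2\gamma^\mu\chi_1\slashed p_1].
\label{eq:def}
\end{equation}
For $\rho_T\to\pi$ one has $t^\mu=\varepsilon^{\mu\nu\rho\sigma}\epsilon_\nu p_{1\rho}p_{2\sigma}$, with a suitable sign of the pion state. Hence $Q^4F_{\rho\pi}=8\pi^2\cF/9$.

The two one-gluon-exchange diagrams give
\begin{equation}
\begin{split}
\cM^\mu_{\rm LO}=\frac{4\pi\alpha_sC_F}{N_cQ^4}\int\frac{dx\,dy}{xy}\Bigl\{&\frac1x\Tr[\bar\Phi_2\gamma^\nu(\slashed p_2-x\slashed p_1)\gamma^\mu\Phi_1\gamma_\nu]\\
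+&\frac1y\Tr[\bar\Phi_2\gamma^\mu(\slashed p_1-y\slashed p_2)\gamma^\nu\Phi_1\gamma_\nu]\Bigr\}.
\end{split}
\label{eq:LO}
\end{equation}
For two twist-2 pions and a longitudinal index, this formula reproduces $Q^2F_\pi=8\pi\alpha_sf_\pi^2$. For $x,y\to0$ we use $\bar\Phi_2\slashed p_2=\slashed p_1\Phi_1=0$, and the two traces become
\begin{equation}
2\Tr[\slashed p_2\bar\Phi_2\gamma^\mu\Phi_1]=xA_1B_2\,t^\mu,\qquad
2\Tr[\bar\Phi_2\gamma^\mu\Phi_1\slashed p_1]=yB_1A_2\,t^\mu .
\end{equation}
It follows that
\begin{equation}
\cF_{\rm LO}=(A_1B_2+B_1A_2)\;a\int du\,dv+\hbox{single logarithms and finite terms}.
\label{eq:DL}
\end{equation}
The two-parton twist-3 terms omitted from Eq.~(\ref{eq:Phi}), including those with a transverse derivative \cite{BeF}, vanish at the end point. Together with the twist-2 DA of the other meson they give a factor $xy$, and thus at most one logarithm.

Equation (\ref{eq:DL}) agrees with the double logarithm in the massless limit of Eqs.~(9) and (10) of Ref.~\cite{BC}. With asymptotic DAs and charge factor 2 in place of $1/3$, both give $Q^4F=\frac{32\pi}{9}\alpha_sf_\pi(6f_\rho^Tm_0+9f_\rho M_\rho)\int du\,dv$.

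To go to all orders we introduce two cutoffs $U$ and $V$. A line is hard if $u<U$ and $v<V$. It belongs to meson 1 if $u<U$ and $v>V$, and to meson 2 if $u>U$ and $v<V$. Otherwise it is soft. We rely on three standard inputs.
\begin{enumerate}
\item[(a)] The amplitude separates into these four sectors, and gluons much softer than an energetic parton couple to it through a Wilson line \cite{fact}. The graphs in which the spectator stays outside the hard subgraph form the soft overlap. Since a color triplet is deflected there, we write their sum as $C\zeta$, where
\begin{equation}
C(U,V)=\exp\Bigl[-\int_0^Udu\int_0^Vdv\;a(k_T^2=Q^2e^{-u-v})\Bigr]
\label{eq:C}
\end{equation}
is the Sudakov factor \cite{Sud}, up to single logarithms. In the remaining graphs both mesons enter the hard subgraph as color singlets, and the soft sector decouples.

\item[(b)] Each loop gives at most one logarithm of a ratio of plus momenta and at most one of a ratio of minus momenta. The reason is that at fixed $U$ the limit $V\to\infty$ is purely collinear and produces one logarithm per loop. The same holds with $U$ and $V$ exchanged.

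\item[(c)] The soft overlap has its nominal power $1/Q^4$ once the Sudakov factor is removed. That is, for $U=V=L_0\equiv\ln(Q/\mu_0)$ with $\mu_0$ a hadronic scale, $\zeta$ grows at most like a power of $\ln Q$. Its value will not be needed.
\end{enumerate}
By (a) we have
\begin{equation}
\cF=C\zeta+H+H',\qquad H=\int_0^Udu\int_0^Vdv\;\cA(u;V)\,K(u,v;U,V)\,\cB(v;U),
\label{eq:fact}
\end{equation}
apart from three-parton terms, which are estimated below. Here $x\cA$ is the twist-2 amplitude of meson 1, $\cB$ is the twist-3 amplitude of meson 2, and $K=a$ at lowest order for $u,v\gg1$. The term $H'$ has the twists interchanged and is treated in the same way. We determine $\cA$, $K$ and $\cB$ in turn.

At fixed $x$ the cutoff $V$ acts as a factorization scale $\mu^2=Q^2e^{-V}$. One-loop evolution then gives a function $\cA$ that is flat for $u\gg1$, with height $A_1(\mu)$. We must show that it stays flat when $au^2\sim1$. For either chirality the one-loop evolution kernel $a[P(x,x')]_+$ of Ref.~\cite{ERBL} has the limits $P(x,x')\simeq x/x'^2$ and $P(x',x)\simeq1/x'$ for $x\ll x'\ll1$. Its logarithmically enhanced part is therefore
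\begin{equation}
\frac{\partial\cA(u)}{\partial\ln\mu^2}=-\frac{\partial\cA(u)}{\partial V}=a\Bigl[\int_0^udu'\,\cA(u')-u\,\cA(u)\Bigr].
\label{eq:evol}
\end{equation}
The first term comes from a soft quark and the second from a soft gluon. The same equation governs the $B_c$ amplitude in Ref.~\cite{Bell2}.

The two terms cancel when $\cA$ is constant. Moreover, the evolution kernel is the contribution of a thin layer in $v$, so by (b) its $n$-loop term produces at most $n$ powers of $u$. We include these terms, which also account for the running of the coupling with $u$, and differentiate with respect to $u$. For $1\ll u\ll1/\alpha_s$ this gives
\begin{equation}
\frac{\partial\cA'}{\partial\ln\mu^2}=-a\,[u+O(1)]\,\cA'+O(\alpha_s^2u)\,\cA .
\end{equation}
A slope inherited from low scales is damped by $\exp(-u\int a\,d\ln\mu^2)$. The slope maintained by the last term is $\cA'=O(\alpha_s)\cA$. Consequently
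\begin{equation}
\cA(u;V)=A_1(Q)\,[1+O(\alpha_su)+O(\alpha_sV)+O(e^{-u})],
\label{eq:flat}
\end{equation}
with no double logarithms.

We next find $K$, at first for fixed coupling, so that $C=e^{-aUV}$. For $u,v\gg1$ the spectator is much softer than the struck quark, which acts as a Wilson line with a cusp. The ratio $K/C$ is the matrix element of this line between antiquark states, divided by its vacuum value. It is independent of the spin of the struck quark, and hence the same in all channels. By boost and scale invariance it depends only on $U-u$ and $V-v$. By (b), its $n$-loop correction has degree at most $n$ in each of these variables. The double logarithms thus have the form
\begin{equation}
K=a\,e^{-aUV}k(w),\qquad w=a(U-u)(V-v),\qquad k(w)=\sum_{n\ge0}k_nw^n,\quad k_0=1 .
\label{eq:ansatz}
\end{equation}

Every term of Eq.~(\ref{eq:ansatz}) is a leading collinear logarithm in $V$. It is therefore fixed, with its full color factor, by the one-loop twist-2 kernel. The dependence on $V$ cancels between $K$ and $\cA$ when $K$ obeys the transpose of Eq.~(\ref{eq:evol}),
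\begin{equation}
\frac{\partial K(u,v)}{\partial V}=a\Bigl[\int_u^Udu'\,K(u',v)-u\,K(u,v)\Bigr].
\label{eq:Kevol}
\end{equation}
Substitution of Eq.~(\ref{eq:ansatz}) gives $w(k'-k)=\int_0^wk(w')\,dw'$, or $n^2k_n=(n+1)k_{n-1}$. The solution is $k_n=(n+1)/n!$, so that
\begin{equation}
K(u,v;U,V)=a\,(1+w)\,e^{\,w-aUV}.
\label{eq:K}
\end{equation}

This kernel is symmetric under $(u,U)\leftrightarrow(v,V)$, and so it also obeys the mirror image of Eq.~(\ref{eq:Kevol}). Its dependence on $U$ must cancel against that of $\cB$ for every value of $V$. Hence $\cB$ obeys the mirror image of Eq.~(\ref{eq:evol}), and the argument leading to Eq.~(\ref{eq:flat}) shows that $\cB$ is flat with height $B_2(Q)$. Integrating term by term, we find
\begin{equation}
H=A_1B_2\,e^{-aUV}\sum_{n\ge0}\frac{n+1}{n!}\,\frac{(aUV)^{n+1}}{(n+1)^2}=A_1B_2\,\bigl(1-e^{-aUV}\bigr).
\label{eq:H}
\end{equation}
The divergent factor $aUV$ of Eq.~(\ref{eq:DL}) is the first term of a series that saturates at 1.

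We now restore the running coupling and estimate the subleading logarithms. Put $U=V=L$ and let $L$ increase from a value of order one, where $H=O(\alpha_s)A_1B_2$, up to $L_0$. In the interior of the square the cutoff dependence cancels between $K$, $\cA$ and $\cB$, so only the edges contribute:
\begin{equation}
\frac{dH}{dL}=\cB(L)\int_0^Ldu\,\cA(u)K(u,L)+\cA(L)\int_0^Ldv\,K(L,v)\cB(v).
\end{equation}
On an edge, one of $U-u$ and $V-v$ is of order one. By (b), $K/C$ then has at most one logarithm per loop, as do $\cA$ and $\cB$. All the double logarithms of $dH/dL$ reside in $C$, and
\begin{equation}
\frac{dH}{dL}=2aL\,e^{-aL^2}A_1B_2\,\bigl[1+O(1/L)+O(\alpha_sL)+O(\alpha_s^2L^3)\bigr].
\label{eq:flow}
\end{equation}
The three corrections come from the ends of the edges, from the single logarithms, and from the running coupling in Eq.~(\ref{eq:C}).

This expansion holds for $L<a^{-3/5}$. For larger $L$ we use $C\le e^{-aL^2}$, which is true because the coupling grows toward low scales. The single-logarithmic factors amount to powers of $\ln Q$ at most, so this range contributes less than any power of $\alpha_s$. The integral of Eq.~(\ref{eq:flow}) is dominated by $L\sim a^{-1/2}$, where each correction is of order $\sqrt{\alpha_s}$. Thus $H(L_0)=A_1B_2[1+O(\sqrt{\alpha_s})]$.

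The counting (b) and the Sudakov factor on the edges apply to the three-parton terms as well, so their coefficients are at most of order one. Their couplings fall faster than $\sqrt{\alpha_s}$, and they are within the error.

The soft overlap remains. With the one-loop coupling and $\int_0^{L_0}\!\int_0^{L_0}du\,dv/(u+v)=2L_0\ln2$, Eq.~(\ref{eq:C}) gives, up to powers of $\ln Q$,
\begin{equation}
C(L_0,L_0)\sim(\mu_0^2/Q^2)^\kappa,\qquad\kappa=\frac{2C_F\ln2}{\beta_0}.
\label{eq:kappa}
\end{equation}
By (c), $C\zeta$ vanishes like a power of $Q$. We arrive at our main result,
\begin{equation}
\cF(Q)=\bigl[A_1(Q)B_2(Q)+B_1(Q)A_2(Q)\bigr]\,\bigl[1+O(\sqrt{\alpha_s})\bigr].
\label{eq:main}
\end{equation}
For $\rho_T\to\pi$, Eq.~(\ref{eq:asy}) turns this into
\begin{equation}
Q^4F_{\rho\pi}(Q^2)=\frac{8\pi^2}{3}f_\pi\Bigl[2f_\rho^T(Q)\,m_0(Q)+3f_\rho M_\rho\Bigr]\bigl[1+O(\sqrt{\alpha_s})\bigr].
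\label{eq:rhopi}
\end{equation}

Equation (\ref{eq:main}) can be checked by a calculation without gluons. Replace the mesons by states of masses $m_{1,2}$ created by local currents, and freeze the coupling. Conformal symmetry then fixes the momentum dependence of the three-point function up to anomalous dimensions \cite{Sch}. It has no double logarithms, and to our accuracy it equals the free quark triangle used in the sum rules \cite{SR}. Our derivation also applies to these states when $a\ln^2(Q^2/m_i^2)\gg1$. The free triangle must therefore reproduce Eqs.~(\ref{eq:def}) and (\ref{eq:main}) with the constants (\ref{eq:asy}).

A current creates a free pair of mass $m$, spin $j$ and helicity $\lambda$ with amplitude $n\,m\,d^j_{\lambda h}(\theta)$, where $x=\sin^2(\theta/2)$. Here $n=\sqrt2$ and $h=\pm1$ for the vector and axial currents, while $n=1$ and $h=0$ for the tensor and pseudoscalar currents. There are two quark helicity configurations in each case, so the two-point cut is $N_cn^2m^2/[4\pi(2j+1)]$. The pair state with the same coupling $g$ to the current as the meson has the amplitude
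\begin{equation}
\Psi=\frac{4\pi(2j+1)}{N_c}\,\frac{g}{n\,m}\,d^j_{\lambda h}(\theta).
\end{equation}
For $j=1$ the coupling $g$ is $m$ times the decay constant, and for $j=0$ it is $f_\pi m_0$. The axial current with $\lambda=0$ represents the twist-2 pion. At small $x$ the values of $N_c|\Psi|/(4\pi)$ are
\begin{equation}
\begin{array}{lll}
&\lambda=1&\lambda=0\\[2pt]
\hbox{chiral even:}\quad&3f_\rho/\sqrt2=\sqrt2\,B/m,&3f_{\pi,\rho}\sqrt x=A\sqrt x/2,\\[2pt]
\hbox{chiral odd:}&3f_\rho^T\sqrt{2x}=A\sqrt{x/2},\quad&f_\pi m_0/m\ \hbox{ or }\ 3f_\rho^T=B/m .
\end{array}
\end{equation}
The double cut of the triangle sets $x=m_2^2/Q^2$ and $y=m_1^2/Q^2$, and has the weight
\begin{equation}
\int\frac{d^4k}{2\pi}\,\delta(k^2)\,\delta\bigl((P_1-k)^2\bigr)\,\delta\bigl((P_2-k)^2\bigr)=\frac1{4Q^2}.
\end{equation}
Angular momentum conservation selects one quark helicity, and the photon vertex gives $\sqrt2\,Q$. The transverse amplitude is thus $N_c\sqrt2\,|\Psi_1\Psi_2|/(4Q)$. It equals $4\pi^2A_1B_2/(N_cQ^2)$ in the chiral-odd case and $4\pi^2B_1A_2/(N_cQ^2)$ in the chiral-even case. Since $t^\mu$ has magnitude $Q^2/2$, both agree exactly with Eq.~(\ref{eq:main}).

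Published results provide a separate check of Eq.~(\ref{eq:flat}). The spectral density of $\gamma^*\gamma^*\to\pi$ in the virtuality $s$ of one photon measures $\cA$ at $x=s/(s+Q^2)$, so it should have no term $\alpha_s\ln^2(Q^2/s)$. For the DA $6x(1-x)$ its relative one-loop correction contains $-\frac a2\ln^2(Q^2/s)$ \cite{SY}. Two-loop evolution, however, multiplies this DA in the $\overline{\rm MS}$ scheme by $1+\frac a2\ln^2[(1-x)/x]+\cdots$ \cite{Mul}. The two double logarithms cancel, as required.

Three points about Eq.~(\ref{eq:rhopi}) deserve comment.
\begin{enumerate}
\item[(i)] By Eq.~(\ref{eq:run}), the first term grows like $(\ln Q^2)^{8/(3\beta_0)}$ and the second is constant. The dominance of $\phi_\rho^T\phi_\pi^P$ seen numerically in Ref.~\cite{ZCHX} is therefore also an asymptotic property. Since $8/(3\beta_0)<1/2$, the constant term exceeds the error on the first one.

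\item[(ii)] A threshold factor proportional to $[x(1-x)]^c$ for each meson turns $a\int du\,dv$ into approximately $a/c^2$. Reference~\cite{ZCHX} takes $c=0.4$. Any fixed $c$ leaves a term of order $\alpha_s$. To reproduce Eq.~(\ref{eq:main}) in this way, $c$ would have to run as $\sqrt{\alpha_sC_F/2\pi}$.

\item[(iii)] Take $f_\rho=0.209$ GeV, $M_\rho=0.77$ GeV, $f_\rho^T=0.165$ GeV and $m_0=1.74$ GeV \cite{ZCHX}. The two terms are then $2.0$ and $1.7$ GeV$^3$, before the first is evolved to the scale $Q$. The limit is approached slowly, because $\kappa$ is only about $0.2$. Equation (\ref{eq:rhopi}) is not a numerical prediction for $Q^2\lesssim10$ GeV$^2$.
\end{enumerate}

\section{$\rho$ meson electromagnetic form factors}

We turn to $\rho\gamma^*\to\rho$. With $P=P_1+P_2$, the form factors of Refs.~\cite{SR,ZCHX} are defined by
\begin{equation}
\begin{split}
\langle\rho(P_2,\epsilon_2)|J^\mu|\rho(P_1,\epsilon_1)\rangle={}&-(\epsilon_1\cdot\epsilon_2^*)P^\mu F_1
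+\bigl[\epsilon_1^\mu(\epsilon_2^*\cdot P_1)+\epsilon_2^{*\mu}(\epsilon_1\cdot P_2)\bigr](F_1+F_2)\\
&-\frac{(\epsilon_1\cdot P_2)(\epsilon_2^*\cdot P_1)}{M_\rho^2}P^\mu F_3 .
\end{split}
\label{eq:rhodef}
\end{equation}
In terms of $\tau=Q^2/(4M_\rho^2)$, the polarized form factors and the charge, magnetic and quadrupole form factors are
\begin{align}
F_{\rm TT}&=F_1,&F_{\rm LT}&=\sqrt\tau\,(F_1+F_2),&F_{\rm LL}&=F_1-2\tau F_2+4\tau(1+\tau)F_3,\nonumber\\
G_C&=\frac{F_{\rm LL}+2F_{\rm TT}}3,&G_M&=F_1+F_2,&G_Q&=\frac{F_{\rm LL}-F_{\rm TT}}{2\tau}.
\end{align}
Now only the isovector current contributes, and the charge factor is $e_u-e_d=1$.

For $\rho_T\to\rho_L$ we take $\epsilon_2\simeq P_2/M_\rho$. The matrix element (\ref{eq:rhodef}) is then $G_MQ^2\epsilon_1^\mu/(2M_\rho)$, while Eq.~(\ref{eq:def}) has $t^\mu=Q^2\epsilon_1^\mu/2$. Equation (\ref{eq:main}) gives $Q^4G_M\simeq\frac{8\pi^2}{3}M_\rho(A_TB_L+B_TA_L)$, that is,
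\begin{equation}
Q^4G_M(Q^2)=2M_\rho Q^3F_{\rm LT}(Q^2)=24\pi^2M_\rho^2\Bigl[f_\rho^2+2f_\rho^T(Q)^2\Bigr]\bigl[1+O(\sqrt{\alpha_s})\bigr].
\label{eq:GM}
\end{equation}

For two longitudinal mesons with $\epsilon_i\simeq P_i/M_\rho$, the matrix element is $-F_{\rm LL}P^\mu$. It is of leading twist and has the same kernel as the pion form factor, so $F_{\rm LL}\to-8\pi\alpha_sf_\rho^2/Q^2$. The form factor $F_{\rm TT}$ is smaller by $1/Q^2$, up to logarithms \cite{CZ}. Therefore $Q^2G_C\to-8\pi\alpha_sf_\rho^2/3$ and $Q^4G_Q\to-16\pi\alpha_sf_\rho^2M_\rho^2$. Together with Eq.~(\ref{eq:GM}), these limits give
\begin{equation}
G_C:G_M:G_Q\;\to\;-\frac{2\tau}3\;:\;\frac{3\pi}{2\alpha_s(Q)}\Bigl[1+\frac{2f_\rho^T(Q)^2}{f_\rho^2}\Bigr]\;:\;-1 .
\label{eq:ratio}
\end{equation}
We draw two conclusions.
\begin{enumerate}
\item[(i)] The chiral-odd term of Eq.~(\ref{eq:GM}) falls like $(\ln Q^2)^{-8/(3\beta_0)}$. Hence $Q^4G_M$ tends to the constant $24\pi^2f_\rho^2M_\rho^2\simeq6.1$ GeV$^4$, which is fixed by the mass and the leptonic decay constant of the $\rho$ meson.

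\item[(ii)] The ratios proposed in Ref.~\cite{BH} are $(1-2\tau/3):2:-1$. It is known that the single-flip amplitude can modify them \cite{KS}, and Eq.~(\ref{eq:ratio}) determines the modification. The limit of $G_C/G_Q$ is unchanged, but $G_M/G_Q$ diverges like $-(3\beta_0/8)\ln Q^2$. Correspondingly, $|F_{\rm LT}/F_{\rm LL}|$ is of order $M_\rho/(\alpha_sQ)$.
\end{enumerate}

\section{Summary}

We have summed the end-point double logarithms of the single-helicity-flip amplitudes in $\rho\gamma^*\to\pi$ and $\rho\gamma^*\to\rho$, assuming the factorization and power counting stated in (a)--(c). The results are as follows.
\begin{enumerate}
\item[(i)] The resummed hard kernel has the closed form (\ref{eq:K}). As the Sudakov factor removes the soft overlap, hard gluon exchange builds up a calculable term of order $\alpha_s^0$. This term is given by the end-point slopes and values of the DAs at the scale $Q$, Eq.~(\ref{eq:main}).

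\item[(ii)] For $\rho\gamma^*\to\pi$, the product $Q^4F_{\rho\pi}$ grows like $(\ln Q^2)^{8/(3\beta_0)}$. Its coefficient and the following constant term are given in Eq.~(\ref{eq:rhopi}).

\item[(iii)] For $\rho\gamma^*\to\rho$, the product $Q^4G_M$ tends to $24\pi^2f_\rho^2M_\rho^2$, which completes the leading asymptotics of $G_C$, $G_M$ and $G_Q$.
\end{enumerate}
We have not calculated the subleading logarithms or the double-flip form factor $F_{\rm TT}$, which is needed to separate $F_1$ from $F_2$. Predictions at present energies also require the soft overlap $\zeta$.

\begin{thebibliography}{99}
\bibitem{ERBL} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980); A.~V.~Efremov and A.~V.~Radyushkin, Phys. Lett. B {\bf 94}, 245 (1980).
\bibitem{CZ} V.~L.~Chernyak and A.~R.~Zhitnitsky, Phys. Rep. {\bf 112}, 173 (1984). The $\rho\pi$ form factor is treated in Chap.~9.
\bibitem{BC} A.~E.~Bondar and V.~L.~Chernyak, Phys. Lett. B {\bf 612}, 215 (2005), hep-ph/0412335.
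\bibitem{SR} B.~L.~Ioffe and A.~V.~Smilga, Nucl. Phys. B {\bf 216}, 373 (1983); V.~L.~Eletsky and Ya.~I.~Kogan, Z. Phys. C {\bf 20}, 357 (1983); V.~V.~Braguta and A.~I.~Onishchenko, Phys. Rev. D {\bf 70}, 033001 (2004).
\bibitem{LCSR} V.~M.~Braun and I.~Halperin, Phys. Lett. B {\bf 328}, 457 (1994); A.~Khodjamirian, Eur. Phys. J. C {\bf 6}, 477 (1999).
\bibitem{BH} S.~J.~Brodsky and J.~R.~Hiller, Phys. Rev. D {\bf 46}, 2141 (1992).
\bibitem{LS} J.~Botts and G.~Sterman, Nucl. Phys. B {\bf 325}, 62 (1989); H.-n.~Li and G.~Sterman, Nucl. Phys. B {\bf 381}, 129 (1992); T.~Kurimoto, H.-n.~Li and A.~I.~Sanda, Phys. Rev. D {\bf 65}, 014007 (2002).
\bibitem{ZCHX} Y.-L.~Zhang, S.~Cheng, J.~Hua and Z.-J.~Xiao, arXiv:1510.05108.
\bibitem{NLO} J.~Hua, S.~Cheng, Y.-L.~Zhang and Z.-J.~Xiao, arXiv:1802.05210; Y.-L.~Zhang et al., arXiv:1811.10204 and arXiv:2501.05059.
\bibitem{BCL} G.~T.~Bodwin, H.~S.~Chung and J.~Lee, Phys. Rev. D {\bf 90}, 074028 (2014).
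\bibitem{GGLF} V.~G.~Gorshkov, V.~N.~Gribov, L.~N.~Lipatov and G.~V.~Frolov, Phys. Lett. {\bf 22}, 671 (1966).
\bibitem{Bell1} G.~Bell, P.~B\"oer, T.~Feldmann, D.~Horstmann and V.~Shtabovenko, arXiv:2412.14149 and arXiv:2605.21314.
\bibitem{Bell2} G.~Bell, P.~B\"oer, T.~Feldmann and D.~Horstmann, arXiv:2612.37780.
\bibitem{LT} A.~J.~Larkoski and J.~Thaler, JHEP {\bf 09}, 137 (2013).
\bibitem{BF} V.~M.~Braun and I.~E.~Filyanov, Z. Phys. C {\bf 48}, 239 (1990); P.~Ball, JHEP {\bf 01}, 010 (1999).
\bibitem{BBKT} P.~Ball, V.~M.~Braun, Y.~Koike and K.~Tanaka, Nucl. Phys. B {\bf 529}, 323 (1998).
\bibitem{BeF} M.~Beneke and T.~Feldmann, Nucl. Phys. B {\bf 592}, 3 (2001).
\bibitem{fact} J.~C.~Collins, D.~E.~Soper and G.~Sterman, hep-ph/0409313; C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D {\bf 65}, 054022 (2002).
\bibitem{Sud} V.~V.~Sudakov, Sov. Phys. JETP {\bf 3}, 65 (1956); G.~P.~Korchemsky, Phys. Lett. B {\bf 220}, 629 (1989).
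\bibitem{Sch} A.~M.~Polyakov, JETP Lett. {\bf 12}, 381 (1970); E.~J.~Schreier, Phys. Rev. D {\bf 3}, 980 (1971).
\bibitem{SY} A.~Schmedding and O.~Yakovlev, Phys. Rev. D {\bf 62}, 116002 (2000). The same double logarithm appears in V.~M.~Braun, A.~Khodjamirian and M.~Maul, Phys. Rev. D {\bf 61}, 073004 (2000).
\bibitem{Mul} D.~M\"uller, Phys. Rev. D {\bf 51}, 3855 (1995), hep-ph/9411338, Eq.~(13) and Sec.~4.
\bibitem{KS} A.~P.~Kobushkin and A.~I.~Syamtomov, Phys. Rev. D {\bf 49}, 1637 (1994).
\end{thebibliography}

\end{document}
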